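\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\tn}[1]{\Vert#1\Vert_{\mathcal S^1}}
\newcommand{\hs}[1]{\Vert#1\Vert_{\mathcal S^2}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sc}{\mathcal S}
\newcommand{\V}{\mathcal V}
\newcommand{\Rem}{\mathcal R}

\begin{document}

\title[Peller's problem for Schr\"odinger operators]{Peller's problem concerning Koplienko and higher order trace formulae: the Schr\"odinger case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=-\Delta$ on $\Z^d$ or $\R^d$ and let $n\geq 2$. We prove that the Taylor remainder of order $n$ of $f(H+V)$ is trace class for all compactly supported $f\in W^{n,p}(\R)$ and all real $V\in L^n$ if and only if $p>2$ when $d=1$, and $p>1$ when $d\geq 2$. On $\R^d$ with $d\geq 2n$, the space $L^n$ is replaced by $\ell^n(L^q)$, $q>d/2$. In particular Peller's question on $C^2$-functions, whose answer is negative for general operators, has a positive answer for Schr\"odinger operators. We also extend the second order theorem of Frank and Pushnitski to all dimensions, as they expected, and to all higher orders.
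\end{abstract}

\maketitle

\section{Introduction}

Let $H$ and $V$ be self-adjoint operators on a Hilbert space and let $\Sc^p$ denote the Schatten classes. The Taylor remainder of order $n$ of a function $f$ on $\R$ is the operator
\begin{equation}\label{rem}
\Rem_n(f,V)=f(H+V)-\sum_{m=0}^{n-1}\frac1{m!}\,\frac{d^m}{dt^m}\bigl(f(H+tV)\bigr)_{\vert t=0}.
\end{equation}
If $V\in\Sc^n$, there is a function $\xi_n\in L^1(\R)$ such that
\begin{equation}\label{trace}
{\rm Tr}\,\Rem_n(f,V)=\int_\R f^{(n)}(\lambda)\,\xi_n(\lambda)\,d\lambda
\end{equation}
for all sufficiently regular $f$. This is due to Krein \cite{Kr} for $n=1$, to Koplienko \cite{Ko} for $n=2$, and to Potapov, Skripka and Sukochev \cite{PSS} for $n\geq3$.

The integral in \eqref{trace} only requires $f^{(n)}$ to be bounded. It is harder to decide when \eqref{rem} is trace class. For $n=2$, Peller \cite{Pe} showed that the Besov condition $f\in B^2_{\infty1}$ is sufficient, and asked whether a bounded continuous second derivative would do. Counterexamples were found by Coine, Le Merdy, Potapov, Sukochev and Tomskova \cite{CLPST1,CLPST2}, and in higher orders by Potapov, Skripka, Sukochev and Tomskova \cite{PSST}. Peller's condition has since been weakened \cite{CLSS,CCGP}, but any condition valid for all pairs $(H,V)$ must exclude some $C^n$-functions.

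A principal application of \eqref{trace} is to Schr\"odinger operators with long range potentials, see \cite{NS}. Here $H=-\Delta$ and $V$ is a multiplication operator. The closest earlier result to ours is due to Frank and Pushnitski \cite[Theorem 1.3]{FP}: if $d\leq3$, $V\in L^2(\R^d)$, and $f\in B^2_{11}(\R)$ has compact support in $(0,\infty)$, then $\Rem_2(f,V)\in\Sc^1$. This leaves two questions. First, $B^2_{11}$ contains every compactly supported function with slightly more than two derivatives in $L^1$, but it does not contain $C^2_c(\R)$. So Peller's question remained undecided for Schr\"odinger operators. Second, Frank and Pushnitski wrote that they expected a similar theorem in all dimensions. We settle both questions, in every order $n\geq2$.

From now on $H=-\Delta$ acts on $L^2=L^2(\Z^d)$ or $L^2(\R^d)$. Fix an integer $n\geq2$ and $q\in[n,\infty]$ with $q>d/2$. Let $\V_q=\ell^n(L^q)$ be the space of real functions such that
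$$
\norm V_\V=\Bigl(\sum_{y\in\Z^d}\norm V^n_{L^q(y+[0,1)^d)}\Bigr)^{1/n}<\infty .
$$
On $\Z^d$ this is $\ell^n$, which consists exactly of the potentials belonging to $\Sc^n$. On $\R^d$ with $d<2n$ one may take $q=n$, and then $\V_q=L^n$. Set
$$
p_1=2,\qquad p_d=1\quad(d\geq2).
$$
Our main result, Theorem \ref{main}, is the estimate
$$
\tn{\Rem_n(f,V)}\leq C\,\norm{f^{(n)}}_p\,\norm V_\V^n,\qquad p>p_d,
$$
for $f$ in the Sobolev space $W^{n,p}(\R)$ with support in a given compact interval. By Theorem \ref{sharp}, the remainder need not be trace class when $p=p_d$. Theorem \ref{besov} is the $B^n_{11}$ theorem in all dimensions.

As in \cite{FP}, we start from an almost analytic extension of $f$, use the density of states to bound resolvents, and control high energies by powers of the resolvent. These tools give a bound for each dyadic piece of $f$, and adding the bounds leads to the class $B^n_{11}$. The new point is to sum the pieces without the triangle inequality. At energy scale $2^{-j}$ we discard the values of $V$ larger than $2^{-j}$ and average what is left over distances $2^j$. The errors turn out to be square summable in $j$, so they can be paired with a square function of $f^{(n)}$. The remaining sum is estimated by an atomic decomposition in the energy variable.

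Section 2 contains trace norm bounds for products of resolvents and potentials. Section 3 expresses \eqref{rem} through such products, and Section 4 is devoted to the dyadic estimates. The positive results are proved in Section 5 and the counterexamples in Section 6.

We now fix notation. We write $\norm\cdot_p$ for the $L^p$-norm of a function, $p'$ for the conjugate exponent, and $M$ for the Hardy--Littlewood maximal operator. The operator $H$ is the Fourier multiplier $\varepsilon(u)=|u|^2$ or $\varepsilon(u)=\sum_i(2-2\cos u_i)$, and $du$ includes the factor $(2\pi)^{-d}$. We put $z=E+i\eta$, $R_W=R_W(z)=(H+W-z)^{-1}$ and $R=R_0$. Until the end of Section 5 we fix $p\in(p_d,\infty)$, a nonzero $V\in\V_q$ and a compact interval $J$, and we set
$$
J_1=J+[-1,1],\qquad N=nd,\qquad \nu=\norm V_n^n\leq\norm V_\V^n .
$$
Constants implicit in $\lesssim$ depend only on $n,d,p,q,J$ and an upper bound for $\norm V_\V$. We use without further comment the maximal, Littlewood--Paley and Mikhlin theorems \cite{St}, and the lower semicontinuity of the trace norm under weak operator convergence.

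\section{Products of resolvents and potentials}

Let $\rho(\lambda)\,d\lambda$ be the image of $du$ under $\varepsilon$. On $\R^d$, $\rho$ is a multiple of $\lambda^{d/2-1}1_{(0,\infty)}$. On $\Z^d$, it is the $d$-fold convolution of $\pi^{-1}(\lambda(4-\lambda))^{-1/2}1_{(0,4)}$. In both cases $\tilde\rho=(1+|\lambda|)^{-N}\rho$ belongs to $L^r(\R)$ for $1\leq r<p_d'$. Hence
$$
\rho^*=1+M(\tilde\rho^{\,p'})^{1/p'}
$$
belongs to $L^r(J_1)$ for the same $r$, and
\begin{equation}\label{poisson}
\int|\lambda-z|^{-2}\tilde\rho(\lambda)\,d\lambda\lesssim\rho^*(E)/|\eta|.
\end{equation}

Let $(Q_\alpha)$ be the family $1,\partial_1,\dots,\partial_d$ on $\R^d$, and the family of the $2d$ unit shifts on $\Z^d$. For a smooth function $W$ we have
\begin{equation}\label{comm}
[H,W]=\sum_\alpha c_\alpha(W)\,Q_\alpha .
\end{equation}
The coefficients are $-\Delta W$ and $-2\partial_iW$ on $\R^d$, and $W(x)-W(x\pm e_i)$ on $\Z^d$.

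By a \emph{weight of scale} $\delta\in(0,1]$ we mean the convolution $\omega$ of $\delta^d(1+\delta^2|x|^2)^{-d}$ with a nonzero nonnegative function in $L^n$. It is positive and bounded, and
\begin{equation}\label{slow}
|\nabla\omega|\lesssim\delta\omega,\qquad|\nabla^2\omega|\lesssim\delta^2\omega,\qquad\omega(x)\lesssim(1+\delta|x-y|)^{2d}\omega(y).
\end{equation}
(In the lattice case the same formula defines $\omega$ on all of $\R^d$.) We conjugate by weights in the manner of Combes and Thomas \cite{CT}. For $|b|\leq n^2$ let $B_b=\omega^bH\omega^{-b}-H$. By \eqref{comm}, $B_b$ can be written both as $\sum c_\alpha Q_\alpha$ and as $\sum Q_\alpha c'_\alpha$, with coefficients of size $O(\delta)$. Multiplication by $\omega^{|b|}$ preserves the domain of $H$. So, if the inverses exist,
\begin{equation}\label{CT}
\omega^bR_W\psi=(H+W+B_b-z)^{-1}\omega^b\psi\qquad\text{whenever }\psi,\ \omega^b\psi\in L^2 .
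\end{equation}

We call an operator \emph{smoothing} if its norms $L^1\to L^2$ and $L^2\to L^2$ are $\lesssim1$. Recall that
\begin{equation}\label{DP}
\hs{TY}\leq\norm T_{L^1\to L^2}\norm Y_2
\end{equation}
for any function $Y$. By interpolation, $\norm{TY}_{\Sc^n}\lesssim\norm Y_n$ if $T$ is smoothing.

Put $G_W=(H+W+a)^{-1}$ and $G=G_0$. Since $V\in L^q$ with $q\geq2$ and $q>d/2$, we may fix $a\geq1$ so large that $VG$ and all the operators $B_bG$ have norm at most $1/4$ on $L^1$ and on $L^2$. Below, a potential $W$ appearing as a subscript is real and satisfies $|W|\leq|V|$. We have
\begin{equation}\label{split}
R_W=\sum_{i=1}^L(z+a)^{i-1}G_W^i+(z+a)^LR_WG_W^L,\qquad L\geq1 .
\end{equation}

\begin{lemma}\label{cluster}
\begin{itemize}
\item[(a)] The operator $(H+W+B_b+a)^{-1}$ has norm $\lesssim1$ on $L^1$ and on $L^2$, and its $d$-th power is smoothing.
\item[(b)] Let $A$ be a product of factors $G$, $G_V$ and of $m$ factors $V$, $1\leq m\leq n$, in which each $V$ stands between two resolvents. If $A$ begins or ends with $G^N$ or $G_V^N$, then $\norm A_{\Sc^{n/m}}\lesssim\norm V_\V^m$.
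\end{itemize}
\end{lemma}

\begin{proof}
(a) The operator equals $G(1+(W+B_b)G)^{-1}$. The second factor has norm at most $2$ on $L^r$ for $1\leq r\leq2$. By Young's inequality, $G$ is bounded on $L^r$ and maps $L^r$ into $L^s$ when $1/r-1/s=1/(2d)$. This gives (a).

(b) Let $\omega$ be the weight of scale $1$ built from the function equal to $\norm V_{L^q(y+[0,1)^d)}$ on each cube $y+[0,1)^d$. Then $\norm\omega_n\lesssim\norm V_\V$ and $V/\omega$ is uniformly locally in $L^q$. By Sobolev's inequality on cubes, $\norm{(V/\omega)G}\lesssim1$.

Taking adjoints if necessary, suppose that $A$ begins with $G_W^N$. Write each $V$ as $\omega\cdot(V/\omega)$ and move the factors $\omega$ to the left by \eqref{CT}. This gives $A=G_W^N\omega^mA'$ with $\norm{A'}\lesssim1$. Finally
$$
G_W^N\omega^m=G_W^{N-md}\,(T_0\omega)(T_1\omega)\cdots(T_{m-1}\omega),\qquad T_i=\omega^{-i}G_W^d\,\omega^i,
$$
and each $T_i$ is smoothing by (a). We conclude by H\"older's inequality.
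\end{proof}

For $\theta>0$ let $X_\theta$ be the space $L^1+L^2$ with norm $\inf\{\theta\norm{\psi_1}_1+\norm{\psi_2}_2:\psi=\psi_1+\psi_2\}$. We use the Banach algebra norm
$$
|T|_\theta=\max\bigl\{\norm T_{L^2\to L^2},\ \norm T_{X_\theta\to X_\theta},\ \norm{T^*}_{X_\theta\to X_\theta}\bigr\}.
$$
For a function $Y$ we have $|Y|_\theta\leq\norm Y_\infty$.

\begin{lemma}\label{holder}
Suppose that $T_0$ and $T_l^*$ map $X_\theta$ into $L^2$ with norm at most $1$, and that $|T_i|_\theta\leq1$ for $0<i<l$. Let $\sum_{i=1}^l1/q_i=1$, and let $Y_i\in L^{q_i}$ be such that $Y_iT_i$ is bounded. Then
$$
\tn{T_0Y_1T_1\cdots Y_lT_l}\leq\theta^2\prod_{i=1}^l\norm{Y_i}_{q_i}.
$$
\end{lemma}

\begin{proof}
By strong approximation we may assume that the $Y_i$ are simple functions. By the multilinear Riesz--Thorin theorem, we may assume that one exponent $q_i$ is $1$ and the others are $\infty$. Split $Y_i$ into two factors of modulus $|Y_i|^{1/2}$. Now apply \eqref{DP} to the left half of the product and to the adjoint of the right half, noting that the inclusion $L^1\to X_\theta$ has norm at most $\theta$.
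\end{proof}

Write $R=P+\tilde R$, where $\tilde R=(z+a)^NRG^N$. By \eqref{split}, $P$ is a polynomial in $z$ and $G$.

\begin{lemma}\label{tame}
Let $E\in J_1$, $0<|\eta|\leq1+|J|$ and $\theta=(|\eta|\rho^*(E))^{1/2}<\infty$. Then $|P|_\theta\lesssim1$, and $|\tilde R|_\theta$, $|R|_\theta$, $|Q_\alpha R|_\theta$ are $\lesssim|\eta|^{-1}$. If $T$ is smoothing, then
$$
\norm{TP}_{X_\theta\to L^2}\lesssim|\eta|^{-1/2},\qquad\norm{T\tilde R}_{X_\theta\to L^2}+\norm{TR}_{X_\theta\to L^2}\lesssim|\eta|^{-1}.
$$
\end{lemma}

\begin{proof}
The operators $P$ and $Q_\alpha P$ are bounded on $L^1$ and on $L^2$. By \eqref{poisson}, $\tilde R$ and $Q_\alpha\tilde R$ map $L^1$ into $L^2$ with norm $\lesssim\theta/|\eta|$. Hence they map $X_\theta$ into $L^2$ with norm $\lesssim1/|\eta|$. The same holds for the adjoints. Lastly $\norm T_{X_\theta\to L^2}\lesssim1+1/\theta\lesssim|\eta|^{-1/2}$, because $\rho^*\geq1$.
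\end{proof}

We also need the Kato--Seiler--Simon inequality $\norm{Vh(H)}_{\Sc^n}^n\leq\nu\int|h|^n\rho$, see \cite[Theorem 4.1]{Si}. Since $\tilde\rho\in L^{3/2}$, it gives for $E\in J_1$ and $0<|\eta|\leq1$
\begin{equation}\label{KSS}
\norm{VG^NR}_{\Sc^n}\lesssim\norm V_n\,|\eta|^{-1+\frac1{3n}},\qquad\text{and hence}\qquad\norm{VR}\lesssim|\eta|^{-1+\frac1{3n}}.
\end{equation}

\section{From Taylor remainders to resolvents}

We use the functional calculus of Dyn'kin \cite{Dy} and Helffer--Sj\"ostrand \cite{HS}. Choose $\vartheta\in C_c^\infty(-1,1)$ with $\int t^m\vartheta(t)\,dt=i^m$ for $0\leq m\leq n$. The moments of $(1+it)\vartheta$ of order less than $n$ vanish. So $(1+it)\vartheta=2(-1)^{n-1}\psi^{(n-1)}$ for some $\psi\in C_c^\infty(-1,1)$ with $\int\psi=0$. Let $\chi_0\in C_c^\infty(-1,1)$ be equal to $1$ on $[-\frac12,\frac12]$. For $f\in W^{n,1}(\R)$ supported in $J$, set
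$$
\tilde f(z)=\chi_0(\eta)\int f(E+\eta t)\vartheta(t)\,dt,\qquad\Phi_f(z)=\int f^{(n)}(E+\eta t)\psi(t)\,dt.
$$
Then $\tilde f$ is a $C^1$ extension of $f$ supported in $J_1\times[-1,1]$. Integration by parts gives
\begin{equation}\label{dbar}
\bar\partial\tilde f=\eta^{n-1}\Phi_f\quad(|\eta|\leq\tfrac12),\qquad|\bar\partial\tilde f|\lesssim\norm{f^{(n)}}_1\quad(|\eta|\geq\tfrac12).
\end{equation}
In particular
\begin{equation}\label{abs}
\iint|\bar\partial\tilde f|\,|\eta|^{-n+\frac1{3n}}\,dE\,d\eta\lesssim\norm{f^{(n)}}_1 .
\end{equation}

We have $f(H+tV)=\pi^{-1}\iint\bar\partial\tilde f\,R_{tV}$ and $\norm{VR_{tV}}\lesssim1/|\eta|$ for $|t|\leq1$. By \eqref{abs} we may differentiate $n-2$ times in operator norm under the integral. We may differentiate once more at $t=0$. Indeed the difference quotient of $R_{tV}(VR_{tV})^{n-2}$ is a sum of products of $n$ resolvents and $n-1$ factors $V$, each ending with $VR$, so \eqref{KSS} and \eqref{abs} apply. Thus \eqref{rem} is well defined, and
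\begin{equation}\label{HS}
\Rem_n(f,V)=\frac1\pi\iint\bar\partial\tilde f(z)\,Z_n(V)\,dE\,d\eta,
\end{equation}
where
\begin{equation}\label{Zn}
Z_n(V)=R_V-\sum_{m=0}^{n-1}(-1)^mR(VR)^m=(-1)^nR_V(VR)^n .
\end{equation}
The first expression in \eqref{Zn} has norm $\lesssim|\eta|^{-n+1/(3n)}$, so \eqref{HS} converges absolutely in operator norm.

For the rest of the paper we put $\Lambda=G_V^N$ and $\Gamma=G^N$. Both are smoothing.

\begin{proposition}\label{sandwich}
Let $f\in W^{n,1}(\R)$ be supported in $J$ and let $g(\lambda)=(\lambda+a)^{2N}f(\lambda)$. Then
$$
\tn{\Rem_n(f,V)-\Lambda\Rem_n(g,V)\Gamma}\lesssim\norm{f^{(n)}}_1\norm V_\V^n .
$$
\end{proposition}

\begin{proof}
For an operator function $A(t)$, let $A_k$ be its $k$-th Taylor coefficient at $0$, and let $A^{\{k\}}=A(1)-\sum_{i<k}A_i$. Then
$$
(AB)^{\{k\}}=A(1)B^{\{k\}}+\sum_{i<k}A^{\{k-i\}}B_i .
$$
Apply this rule repeatedly to $f(H+tV)=G_{tV}^N\,g(H+tV)\,G_{tV}^N$. One term is $\Lambda\Rem_n(g,V)\Gamma$. Each of the others is the integral against $\pm\pi^{-1}\bar\partial\tilde g$ of a product containing $n$ factors $V$ in all. The product consists of one block $R(VR)^k$ or $R_V(VR)^k$ with $k\leq n-1$, and otherwise of factors $G$, $G_V$, $V$. Each $V$ stands between two resolvents.

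Expand each resolvent of the block by \eqref{split} with $L=2N$, writing the last term as $(z+a)^{2N}G_W^NR_WG_W^N$. The resulting terms which contain no $R_W$ are polynomials in $z$, and integrate to zero. Consider a term which contains $l\geq1$ factors $R_W$. These cut it into products which either contain no $V$ or are covered by Lemma \ref{cluster}(b). Its trace norm is therefore $\lesssim|\eta|^{-l}\norm V_\V^n$. We have $l\leq n$. If $l=n$, the term contains $VG^NR$ inside the block, and \eqref{KSS} improves the bound by the factor $|\eta|^{1/(3n)}$. The result follows from \eqref{abs}.
\end{proof}

For $j\geq1$ let $\Sigma_j=\{z:E\in J_1,\ 2^{-j-1}<\eta\leq2^{-j}\}$. Fix $s\in(1,2]$ so close to $1$ that $p/s>p_d$. For an operator function $Z$ on $\Sigma_j$ put
$$
[Z]_j=\sup_{2^{-j-1}<\eta\leq2^{-j}}\eta^n\biggl(\int_{J_1}\Bigl(\frac{\tn{Z(z)}}{\rho^*(E)}\Bigr)^{s'}\rho^*(E)\,dE\biggr)^{1/s'}.
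$$
If $\tn Z\leq C\eta^{-n}\rho^*$ on $\Sigma_j$, then $[Z]_j\lesssim C$. Moreover
\begin{equation}\label{rule}
\tn Z\leq C\eta^{-n}\rho^*\ \text{ and }\ \int_{J_1}\tn Z\,dE\leq Ct\eta^{-n}\quad\Longrightarrow\quad[Z]_j\leq Ct^{1/s'}.
\end{equation}
The next lemma shows that square summable errors are acceptable.

\begin{lemma}\label{pairing}
If $g\in W^{n,p}(\R)$ is supported in $J$, then
$$
\sum_{j\geq1}\iint_{\Sigma_j}|\bar\partial\tilde g|\,\tn Z\,dE\,d\eta\lesssim\norm{g^{(n)}}_p\Bigl(\sum_{j\geq1}[Z]_j^2\Bigr)^{1/2}.
$$
\end{lemma}

\begin{proof}
By \eqref{dbar}, H\"older's inequality in $E$ and the Cauchy--Schwarz inequality, the left side is at most $(\sum[Z]_j^2)^{1/2}$ times
$$
\biggl(\int_0^1\Bigl(\int_{J_1}|\Phi_g|^s\rho^*dE\Bigr)^{2/s}\frac{d\eta}\eta\biggr)^{1/2}
\leq\biggl(\int_{J_1}\Bigl(\int_0^1|\Phi_g|^2\frac{d\eta}\eta\Bigr)^{s/2}\rho^*dE\biggr)^{1/s}.
$$
The last step is Minkowski's inequality. Since $\int\psi=0$, the square function on the right has $L^p$-norm $\lesssim\norm{g^{(n)}}_p$. We conclude because $\rho^*\in L^{(p/s)'}(J_1)$.
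\end{proof}

\section{Dyadic estimates}

In this section $z\in\Sigma_j$, and $\theta$ is as in Lemma \ref{tame}. Fix $c_0>0$ such that $c_02^{-j}|R|_\theta\leq\frac12$ for all such $j$ and $z$. Set
$$
U_0=V,\qquad U_l=V1_{\{|V|\leq c_02^{-l}\}}\quad(l\geq1),\qquad V_l=U_l-U_{l+1},\qquad\nu_l=\norm{V_l}_n^n .
$$
Then $\sum_{l\geq0}\nu_l=\nu$. We first remove the large values of $V$.

\begin{lemma}\label{trunc}
On $\Sigma_j$ let $Z'=\Lambda\bigl(Z_n(V)-(-1)^nR(U_jR)^n\bigr)\Gamma$. Then
$$
\tn{Z'}\lesssim\nu\,\eta^{-n}\rho^*(E)\qquad\text{and}\qquad\sum_j[Z']_j\lesssim\nu .
$$
\end{lemma}

\begin{proof}
Write $U=U_j$. The operator between $\Lambda$ and $\Gamma$ is
\begin{equation}\label{three}
Z_{n+1}(U)-\sum_{m=1}^{n-1}(-1)^m\bigl(R(VR)^m-R(UR)^m\bigr)-\sum_{l=0}^{j-1}R_{U_l}V_lR_{U_{l+1}} .
\end{equation}
We have $R_U=R(1+UR)^{-1}$ and $|(1+UR)^{-1}|_\theta\leq2$. So Lemmas \ref{holder} and \ref{tame} give
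$$
\tn{\Lambda Z_{n+1}(U)\Gamma}\lesssim\eta^{-n-1}\rho^*\norm U_{n+1}^{n+1}.
$$
In the middle sum substitute $V=U+(V-U)$. Each resulting product has $i$ factors $V-U$, where $1\leq i\leq n-1$. Give these the exponent $i$, and give $U$ the exponent $\infty$. Since $|U|\lesssim\eta$, we get the bound $\eta^{-i}\rho^*\norm{V-U}_i^i$. Hence the first two parts of \eqref{three} contribute at most a constant times
$$
\eta^{-n}\rho^*\Bigl(2^j\int_{|V|\leq c_02^{-j}}|V|^{n+1}+2^{-j}\int_{|V|>c_02^{-j}}|V|^{n-1}\Bigr).
$$
The sum over $j$ of the expression in parentheses is $\lesssim\nu$.

For the last part let $0\leq l<j$, let $W$ be $U_l$ or $U_{l+1}$, and let $T$ be smoothing. We claim that $h(z)=\hs{TR_W|V_l|^{1/2}}^2$ satisfies
\begin{equation}\label{hz}
h(z)\lesssim\eta^{-2}2^{-l}\rho^*\norm{V_l}_1,\qquad\int_{J_1}h(z)\,dE\lesssim\eta^{-1}\norm{V_l}_1 .
\end{equation}
By \eqref{split}, Lemma \ref{cluster}(a) and \eqref{DP}, we may replace $TR_W$ by $R_WG_W^N$. The second bound then follows from $\int_\R R_W^*R_W\,dE=\pi/\eta$. The first is immediate if $l=0$. If $l\geq1$, let $z_l=E+i2^{-l}$ and write
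$$
R_W(z)G_W^N=\bigl[(H+W-z_l)R_W(z)\bigr]\cdot G_W^NR(z_l)\bigl(1+WR(z_l)\bigr)^{-1}.
$$
The bracket has norm $\lesssim2^{-l}/\eta$. By Lemma \ref{tame} at $z_l$, the rest maps $L^1$ into $L^2$ with norm $\lesssim(2^l\rho^*)^{1/2}$. This proves \eqref{hz}, and the same proof applies at $\bar z$.

Since $\norm{V_l}_1\lesssim2^{l(n-1)}\nu_l$ and $n\geq2$, the trace norm of $\Lambda R_{U_l}V_lR_{U_{l+1}}\Gamma$ is $\lesssim\nu_l\eta^{-n}\rho^*$, and its integral over $J_1$ is $\lesssim2^{l-j}\nu_l\eta^{-n}$. By \eqref{rule} this term contributes $\lesssim2^{(l-j)/s'}\nu_l$ to $[Z']_j$. Summing over $l$ and $j$ completes the proof.
\end{proof}

Let $K$ be a Schwartz function whose Fourier transform is $1$ for $|\xi|\leq1$ and $0$ for $|\xi|\geq2$. Let $A_0$ be the identity and, for $k\geq1$, let $A_k$ be convolution with $2^{-kd}K(2^{-k}x)$. Put $D_k=A_k-A_{k+1}$, so that $A_{k+2}D_k=0$. Put $o_0(Y)=0$ and, for $k\geq1$,
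$$
o_k(Y)=2^k|\nabla A_kY|+4^k|\Delta A_kY|\quad\text{on }\R^d,\qquad o_k(Y)=2^k\sum_\alpha|c_\alpha(A_kY)|\quad\text{on }\Z^d .
$$
Finally let $v=MV$ and
$$
\beta_k=\sup_{j\geq1}\int\bigl(|D_kU_j|+o_k(U_j)\bigr)^2v^{n-2}.
$$

\begin{lemma}\label{square}
We have $\sum_{k\geq0}\beta_k\lesssim\nu$.
\end{lemma}

\begin{proof}
For $l\geq1$ let $h_l=\bigl(\sum_k(|D_kV_l|+o_k(V_l))^2\bigr)^{1/2}$. By the Littlewood--Paley theorem,
$$
\norm{h_l}_t\lesssim\norm{V_l}_t\lesssim2^{-l(1-n/t)}\nu_l^{1/t},\qquad t\in\{2n/3,\,n,\,2n\}.
$$
Let $l_1\leq\dots\leq l_n$. Apply H\"older's inequality with exponent $2n/3$ for $h_{l_1}$, $2n$ for $h_{l_n}$, and $n$ for the others. We obtain
$$
\int h_{l_1}\cdots h_{l_n}\lesssim2^{-(l_n-l_1)/2}(\nu_{l_1}+\dots+\nu_{l_n}).
$$
Hence $\norm{\sum_lh_l}_n^n\lesssim\nu$. As $U_j=\sum_{l\geq j}V_l$, we get $\sum_k\beta_k\leq\int(\sum_lh_l)^2v^{n-2}\lesssim\nu$.
\end{proof}

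Let $\omega=\omega_j$ be the weight of scale $c_12^{-j}$ built from $|V|$. By Lemma \ref{tame} we can fix $c_1\in(0,1]$ such that $|B_bR|_\theta\leq\frac12$ and $|RB_b|_\theta\leq\frac12$ on $\Sigma_j$. Then
\begin{equation}\label{Rb}
R^{(b)}:=(H+B_b-z)^{-1}=C_bR=RC_b',\qquad|C_b|_\theta,\ |C'_b|_\theta\leq2 .
\end{equation}
Put $S_j=A_jU_j$. We have the pointwise bounds
\begin{equation}\label{point}
|S_j|+o_j(U_j)\lesssim\omega\lesssim v,\qquad|D_kU_j|\lesssim v,\qquad|c_\alpha(S_j^m)|\lesssim2^{-j}o_j(U_j)\,\omega^{m-1},
\end{equation}
the last one for $1\leq m\leq n$, by the Leibniz rule.

\begin{lemma}\label{gain}
Let $l\leq n$, let $\mu_1,\dots,\mu_l\in[-n,n]$ have sum $0$, and let $\sum1/q_i=1$. Suppose that the functions $F_i$ and $Y_i=\omega^{\mu_i}F_i$ are bounded. Put $\Pi=\Lambda RF_1R\cdots F_lR\,\Gamma$.
\begin{itemize}
\item[(a)] On $\Sigma_j$ we have $\tn\Pi\lesssim\eta^{-l}\rho^*\prod\norm{Y_i}_{q_i}$.
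\item[(b)] Suppose that $l=n$, that $F_{i_0}=D_kU_j$ with $k<j$, and that $q_{i_0},q_{i_1}\leq2n$ for some $i_1\neq i_0$. Then $[\Pi]_j\lesssim2^{-\gamma(j-k)}\prod\norm{Y_i}_{q_i}$, where $\gamma=1/(4ns')$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $b_i=\mu_i+\dots+\mu_l$. Applying \eqref{CT} from right to left, we find
\begin{equation}\label{Pi}
\Pi=\Lambda RY_1R^{(b_2)}Y_2\cdots R^{(b_l)}Y_lR\,\Gamma .
\end{equation}
So (a) follows from \eqref{Rb} and Lemmas \ref{holder} and \ref{tame}.

For (b) write $\mu=\mu_{i_0}$. Since $A_{k+2}D_k=0$, we have $A_{k+2}Y_{i_0}=[A_{k+2},\omega^\mu]D_kU_j$. By \eqref{slow},
$$
|1-\omega^\mu(x)/\omega^\mu(y)|\lesssim2^{-j}|x-y|\,(1+2^{-j}|x-y|)^{2dn}.
$$
Therefore $\norm{A_{k+2}Y_{i_0}}_{q_{i_0}}\lesssim2^{k-j}\norm{Y_{i_0}}_{q_{i_0}}$, and this part of $Y_{i_0}$ is handled as in (a).

It remains to consider the operator $\Pi'$ given by \eqref{Pi} with $Y=(1-A_{k+2})Y_{i_0}$ in place of $Y_{i_0}$. It satisfies the bound in (a). Regard $\Pi'$ as a multilinear map of arbitrary functions $Y_1,\dots,Y_n$, with values in $L^1(J_1;\Sc^1)$. Its norm is $\lesssim\eta^{-n}$ for all exponents with $\sum1/q_i=1$. We claim that its norm is $\lesssim\eta^{-n}(2^k\eta)^{1/4}$ when the exponents are $2$ at $i_0$ and $i_1$, and $\infty$ elsewhere. Given the claim, interpolation with parameter $1/n$ yields the norm $\lesssim\eta^{-n}(2^k\eta)^{1/(4n)}$ at the exponents in (b), and \eqref{rule} finishes the proof.

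To prove the claim, normalize the $Y_i$. Use \eqref{Rb} to write $\Pi'=L(RYR)L'$, and substitute $R=P+\tilde R$ in the two displayed resolvents. By Lemmas \ref{holder} and \ref{tame}, the terms containing $P$ have trace norm $\lesssim\eta^{-n+1/2}\rho^*$, which is acceptable. One of $L,L'$ contains $Y_{i_1}$ and is Hilbert--Schmidt by \eqref{DP}. Thus
\begin{equation}\label{LL}
\tn{L\tilde RY\tilde RL'}\lesssim\theta\,\eta^{1-n}\hs{\tilde RY\tilde R}.
\end{equation}
Let $dm(u)=(\varepsilon(u)+a)^{-2N}du$. Since $\int_\R|x-z|^{-2}|y-z|^{-2}dE=2\pi\eta^{-1}(4\eta^2+(x-y)^2)^{-1}$, we have
$$
\int_{J_1}\hs{\tilde RY\tilde R}^2\,dE\lesssim\frac1\eta\int|\widehat Y(\xi)|^2\int\frac{dm(u)}{\eta^2+(\varepsilon(u+\xi)-\varepsilon(u))^2}\,d\xi .
$$
Next, $m\{u:|\varepsilon(u+\xi)-\varepsilon(u)|\leq t\}\lesssim(t/|\xi|)^{1/2}$. On $\R^d$ this set is a slab of width $t/|\xi|$, and $m$ is finite. On $\Z^d$, take $\xi\in[-\pi,\pi]^d$ and let $\xi_i$ be its largest coordinate in modulus. As a function of $u_i$, the difference is a constant plus $4\sin(\xi_i/2)\sin(u_i+\xi_i/2)$, which gives the bound.

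Hence the inner integral is $\lesssim\eta^{-2}(\eta/|\xi|)^{1/2}$. As $\widehat Y$ vanishes for $|\xi|<2^{-k-2}$, the whole expression is $\lesssim\eta^{-3}(2^k\eta)^{1/2}$. The claim follows from \eqref{LL} and the Cauchy--Schwarz inequality, because $\int_{J_1}\theta^2dE\lesssim\eta$.
\end{proof}

We can now replace $U_j$ by its average $S_j$ and move all the potentials to the left.

\begin{lemma}\label{freeze}
On $\Sigma_j$ let $Z''=\Lambda\bigl(R(U_jR)^n-S_j^nR^{n+1}\bigr)\Gamma$. Then $\bigl(\sum_j[Z'']_j^2\bigr)^{1/2}\lesssim\nu$.
\end{lemma}

\begin{proof}
Write $S=S_j$ and expand $R(U_jR)^n$ using $U_j=S+\sum_{k<j}D_kU_j$. Consider a term with $m\geq1$ factors of the form $D_{k'}U_j$, and let $k$ be the least index $k'$ which occurs. If $m\geq2$, give these factors the exponent $m$ and give $S$ the exponent $\infty$. If $m=1$, use the exponents $2$ and $2(n-1)$ respectively. Take $\mu_i=n/q_i-1$. By \eqref{point} the $Y_i$ are bounded, and
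$$
\norm{Y_i}_{q_i}\lesssim\nu^{1/q_i}\ \text{ for a factor }S,\qquad\norm{Y_i}_{q_i}\lesssim\beta_{k'}^{1/q_i}\ \text{ for a factor }D_{k'}U_j .
$$
In both cases $\prod\norm{Y_i}_{q_i}\lesssim\nu^{1/2}(\beta_k+\dots+\beta_{j-1})^{1/2}$, by Lemma \ref{square}. There are at most $(j-k+1)^n$ terms with a given $k$. So Lemma \ref{gain}(b) yields
$$
\bigl[\Lambda\bigl(R(U_jR)^n-R(SR)^n\bigr)\Gamma\bigr]_j\lesssim\nu^{1/2}\sum_{k<j}2^{-\gamma(j-k)}(j-k+1)^n(\beta_k+\dots+\beta_{j-1})^{1/2}.
$$
The $\ell^2$-norm of this sequence is $\lesssim\nu$.

Next, the identity $RS^m=S^mR-R[H,S^m]R$ and \eqref{comm} give
$$
R(SR)^n-S^nR^{n+1}=-\sum_{m=1}^n\sum_\alpha(RS)^{n-m}R\,c_\alpha(S^m)\,R\cdot Q_\alpha R^m .
$$
The last factor commutes with $\Gamma$ and has norm $\lesssim\eta^{-m}$. Apply Lemma \ref{gain}(a) with $(\mu_i,q_i)=(-1,\infty)$ for $S$ and $(n-m,1)$ for $c_\alpha(S^m)$. By \eqref{point}, each term, placed between $\Lambda$ and $\Gamma$, has trace norm
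$$
\lesssim\eta^{-n}\rho^*\int o_j(U_j)\,v^{n-1}\lesssim\eta^{-n}\rho^*\,\beta_j^{1/2}\nu^{1/2}.
$$
Another application of Lemma \ref{square} completes the proof.
\end{proof}

The remaining terms are not small, and they have to be summed before taking norms.

\begin{lemma}\label{leading}
If $g\in W^{n,p}(\R)$ is supported in $J$, then uniformly in $j_1$,
$$
\Bigl\Vert\sum_{j=1}^{j_1}\iint_{\Sigma_j}\bar\partial\tilde g\ \Lambda S_j^nR^{n+1}\Gamma\,dE\,d\eta\Bigr\Vert_{\Sc^1}\lesssim\nu\,\norm{g^{(n)}}_p .
$$
\end{lemma}

\begin{proof}
Put $\varphi=g^{(n)}$. By \eqref{dbar} the operator is $\mathcal M\varphi=\sum_{j\leq j_1}\Lambda S_j^n(\kappa_j*\varphi)(H)\Gamma$, where $\kappa_j=2^j\kappa(2^j\,\cdot)$ and
$$
\kappa(\lambda)=\int_{1/2}^1\int\eta^{n-1}\psi(t)(\lambda+\eta t-i\eta)^{-n-1}\,dt\,d\eta .
$$
The function $\kappa$ is smooth and $\int\kappa=0$. Since $\int\psi=0$ and $n\geq2$, it is $O(|\lambda|^{-4})$, and so are its derivatives.

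Let $h$ be supported in an interval $I\subset J$, with $|h|\leq1$ and $\int h=0$. We first show that
\begin{equation}\label{atom}
\tn{\mathcal Mh}\lesssim\nu\,|I|\,\rho^*(\lambda_0),\qquad\lambda_0\in I .
\end{equation}
Let $h_j=\kappa_j*h$, let $0<\ell\leq1+|J|$ and $\zeta=\lambda_0+i\ell$. Let $F$ be a finite set of indices with $2^{-j}\leq\ell$. We factor
$$
\sum_{j\in F}\Lambda S_j^nh_j(H)\Gamma=\bigl(\Lambda R(\zeta)v^{n/2}\bigr)\Bigl(v^{-n/2}\sum_{j\in F}\bigl(S_j^n(H-\zeta)+[H,S_j^n]\bigr)h_j(H)\Gamma\Bigr).
$$
By \eqref{DP} and Lemma \ref{tame}, the first factor has squared Hilbert--Schmidt norm $\lesssim\nu\rho^*(\lambda_0)/\ell$. In the second factor all functions of $x$ stand to the left of the Fourier multipliers, by \eqref{comm}. Its Hilbert--Schmidt norm is therefore the $L^2$-norm of its symbol. By \eqref{point}, the square of this norm is $\lesssim\nu\Theta$, where
$$
\Theta=\sup_{|w_j|\leq1}\int\Bigl(|\lambda-\zeta|\,\Bigl|\sum_{j\in F}w_jh_j(\lambda)\Bigr|+\sum_{j\in F}2^{-j}|h_j(\lambda)|\Bigr)^2\tilde\rho(\lambda)\,d\lambda .
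$$

Take first $\ell=|I|$ and $F=\{j\leq j_1:2^{-j}\leq|I|\}$. For $|\lambda-\lambda_0|>2\ell$ we have $\sum_F|h_j(\lambda)|\lesssim(\ell/|\lambda-\lambda_0|)^4$, so this region contributes $\lesssim\ell^3\rho^*(\lambda_0)$ to $\Theta$. In the region $|\lambda-\lambda_0|\leq2\ell$ we have $\sum_F2^{-j}|h_j|\lesssim\ell$. Also $\norm{\sum_Fw_jh_j}_{2p}^2\lesssim\ell^{1/p}$ by Mikhlin's theorem, and the $L^{p'}$-norm of $\tilde\rho$ on this region is $\lesssim\ell^{1/p'}\rho^*(\lambda_0)$. Thus $\Theta\lesssim\ell^3\rho^*(\lambda_0)$, and these indices contribute $\lesssim\nu|I|\rho^*(\lambda_0)$ to \eqref{atom}.

If $2^{-j}>|I|$, take $F=\{j\}$ and $\ell=2^{-j}$. Since $\int h=0$,
$$
|h_j(\lambda)|\lesssim(2^j|I|)^2(1+2^j|\lambda-\lambda_0|)^{-4}.
$$
So $\Theta\lesssim(2^j|I|)^4\ell^3\rho^*(\lambda_0)$, and this index contributes $\lesssim\nu\,2^j|I|^2\rho^*(\lambda_0)$. Summing over $j$ proves \eqref{atom}.

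We now decompose $\varphi$ by the Calder\'on--Zygmund stopping time. Write $\langle\cdot\rangle_I$ for averages. The children of an interval $I$ are its maximal dyadic subintervals $I'$ with $\langle|\varphi|\rangle_{I'}>2\langle|\varphi|\rangle_I$. Let $\mathcal F$ consist of $J$ and all its descendants, and let $E_I$ be $I$ minus its children. The sets $E_I$ are disjoint and $|E_I|\geq|I|/2$. The function
$$
\varphi_I=\varphi1_{E_I}+\sum_{I'\text{ child of }I}\langle\varphi\rangle_{I'}1_{I'}-\langle\varphi\rangle_I1_I
$$
has mean zero and $|\varphi_I|\leq5\langle|\varphi|\rangle_I1_I$. Since $\int_J\varphi=0$, we have $\varphi=\sum_{I\in\mathcal F}\varphi_I$ in $L^1$. The map $\mathcal M$ is continuous from $L^1$ into the bounded operators. Hence \eqref{atom} gives
$$
\tn{\mathcal M\varphi}\lesssim\nu\sum_{I\in\mathcal F}\langle|\varphi|\rangle_I\,|E_I|\,\inf_I\rho^*\lesssim\nu\int_J(M\varphi)\,\rho^*\lesssim\nu\norm\varphi_p .
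$$
This is the required estimate.
\end{proof}

\section{A solution to Peller's problem for Schr\"odinger operators}

\begin{theorem}\label{main}
Let $H=-\Delta$ on $\Z^d$ or $\R^d$, $d\geq1$. Let $n\geq2$, $V\in\V_q$ and $p_d<p\leq\infty$. If $f\in W^{n,p}(\R)$ is supported in a compact interval $J$, then $\Rem_n(f,V)\in\Sc^1$ and
$$
\tn{\Rem_n(f,V)}\leq C\,\norm{f^{(n)}}_p\,\norm V_\V^n .
$$
The constant depends only on $n,d,p,q,J$ and an upper bound for $\norm V_\V$.
\end{theorem}

\begin{proof}
We may assume that $p<\infty$. Let $g=(\lambda+a)^{2N}f$, so that $\norm{g^{(n)}}_p\lesssim\norm{f^{(n)}}_p$. By Proposition \ref{sandwich} and \eqref{HS}, it suffices to estimate
\begin{equation}\label{goal}
\iint\bar\partial\tilde g(z)\,\Lambda Z_n(V)\Gamma\,dE\,d\eta .
\end{equation}
For $|\eta|\geq\frac12$, \eqref{split} shows that $\Lambda R_V$ is smoothing and that $|R|_1\lesssim1$. Lemma \ref{holder} with $\theta=1$ gives $\tn{\Lambda Z_n(V)\Gamma}\lesssim\nu$, which disposes of this region.

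On $\Sigma_j$ we have
$$
\Lambda Z_n(V)\Gamma=Z'+(-1)^nZ''+(-1)^n\Lambda S_j^nR^{n+1}\Gamma .
$$
By Lemmas \ref{pairing}, \ref{trunc}, \ref{freeze} and \ref{leading}, the integral over $\Sigma_1\cup\dots\cup\Sigma_{j_1}$ has trace norm $\lesssim\nu\norm{g^{(n)}}_p$. As $j_1\to\infty$ it converges in operator norm, so the limit obeys the same bound. The region $-\frac12\leq\eta<0$ is treated identically, with $\bar z$ and $\psi(-t)$ in place of $z$ and $\psi(t)$.
\end{proof}

On $\Z^d$ the operators $H+tV$ are bounded, so the support condition is harmless. Thus $\Rem_n(f,V)\in\Sc^1$ for every $f\in C^n(\R)$ and every real $V\in\ell^n(\Z^d)$. For $n=2$ this is the positive answer to Peller's question.

\begin{corollary}
For each $V\in\V_q$ there is a function $\xi_n$, belonging to $L^r_{\rm loc}(\R)$ for all $r<p_d'$, such that \eqref{trace} holds for all compactly supported $f\in W^{n,p}(\R)$, $p>p_d$. It is unique modulo polynomials of degree less than $n$.
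\end{corollary}

\begin{proof}
For each $J$ and each finite $p>p_d$, Theorem \ref{main} and the Hahn--Banach theorem give such a function in $L^{p'}(J)$. Testing on smooth $f$ shows that two of these functions differ on their common interval by a polynomial of degree less than $n$. So they can be patched together.
\end{proof}

By uniqueness, $\xi_n$ agrees modulo such a polynomial with the spectral shift functions of \cite{Ko,PSS,NS} whenever those are defined. For $n=2$, the next theorem is the extension to all dimensions expected in \cite{FP}.

\begin{theorem}\label{besov}
Let $H=-\Delta$ on $\R^d$, $d\geq1$, let $n\geq2$ and $V\in\V_q$. Let $f\in B^n_{11}(\R)$ have compact support, not containing $0$ if $d=1$. Then $\Rem_n(f,V)\in\Sc^1$.
\end{theorem}

\begin{proof}
Since $B^n_{11}\subset W^{n,1}$, it is again enough to treat \eqref{goal} for $0<\eta\leq\frac12$. By Lemmas \ref{trunc} and \ref{gain}(a),
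$$
\tn{\Lambda Z_n(V)\Gamma}\lesssim\nu\,\eta^{-n}\rho^*(E).
$$
The function $\rho^*$ is locally integrable, and it is bounded near the support of $f$. So by \eqref{dbar} it suffices to check that $\int_0^1\int|\Phi_g|\,dE\,d\eta/\eta<\infty$. Let $g^{(n)}=\sum_{k\geq0}\varphi_k$ be the Littlewood--Paley decomposition, so that $\sum\norm{\varphi_k}_1<\infty$. The contribution of $\varphi_k$ to $\int|\Phi_g|\,dE$ is $\lesssim\min\{2^k\eta,(2^k\eta)^{-1}\}\norm{\varphi_k}_1$, and the result follows.
\end{proof}

\section{Optimality of the exponent}

\begin{theorem}\label{sharp}
Let $H=-\Delta$ on $\Z^d$ or $\R^d$ and let $n\geq2$. There exist a compactly supported $f\in W^{n,p_d}(\R)$ and a potential $V\in\V_\infty$ such that $\Rem_n(f,V)\notin\Sc^1$.
\end{theorem}

Note that $\V_\infty\subset\V_q$ for every $q$. In this section $q=\infty$, $J=[-2,2]$ and $\norm f=\norm{f^{(n)}}_{p_d}$. For smooth $f$ supported in $J$ we have $\bar\partial\tilde f=O(|\eta|^n)$. By \eqref{KSS} we may then define
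$$
T_f(V_1,\dots,V_n)=\frac{(-1)^n}\pi\iint\bar\partial\tilde f\ RV_1R\cdots V_nR\,dE\,d\eta,\qquad V_i\in\V_\infty,
$$
and $t^{-n}\Rem_n(f,tV)\to T_f(V,\dots,V)$ in operator norm as $t\to0$.

The next lemma adapts the use of many small copies of a perturbation in \cite[Section 5]{CLPST2}. Distant translates take the place of direct sums.

\begin{lemma}\label{uniform}
Suppose that Theorem \ref{sharp} is false. Then there is a constant $C$ such that $\tn{T_f(V,\dots,V)}\leq C\norm f\,\norm V_\V^n$ for all smooth $f$ supported in $J$ and all $V\in\V_\infty$.
\end{lemma}

\begin{proof}
Let $C(V)$ be the supremum of $\tn{\Rem_n(f,V)}$ over $f\in W^{n,p_d}$ supported in $J$ with $\norm f\leq1$. It is finite by \eqref{HS} and the closed graph theorem. Suppose that a bounded sequence in $\V_\infty$ converges to $V$ locally uniformly. Then the remainders converge strongly to $\Rem_n(f,V)$, by dominated convergence in \eqref{HS}. So $C(\cdot)$ is lower semicontinuous for this convergence. It is also invariant under the translations $\tau_y$, $y\in\Z^d$.

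By Baire's theorem, $C(\cdot)\leq C_0$ on some ball with centre $V_*$ and radius $\delta$. If $\norm V_\V<\delta$, then
$$
C(V)\leq\liminf_{y\to\infty}C(V+\tau_yV_*)=\liminf_{y\to\infty}C(\tau_{-y}V+V_*)\leq C_0 .
$$
Let $0<\norm V_\V<\delta$, and let $m$ be the largest integer with $m\norm V_\V^n<\delta^n$. For large $y$, the potential $V^y=\sum_{i=1}^m\tau_{iy}V$ has norm less than $\delta$. Let $A$ be a finite rank contraction whose kernel has compact support. Then $A^y=\sum_{i=1}^m\tau_{iy}A\tau_{-iy}$ is a contraction for large $y$, and
$$
{\rm Tr}\bigl(\Rem_n(f,V^y)A^y\bigr)\longrightarrow m\,{\rm Tr}\bigl(\Rem_n(f,V)A\bigr).
$$
Hence $\tn{\Rem_n(f,V)}\leq C_0\norm f/m\leq2C_0\delta^{-n}\norm f\,\norm V_\V^n$. Replace $V$ by $tV$ and let $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Suppose that the theorem is false. Let $\chi\geq0$ be a nonzero Schwartz function with compactly supported Fourier transform, and put $\chi_L=\chi(\cdot/L)$. Let $W(x)=\sum_\xi w_\xi e^{i\xi x_1}$ be a real trigonometric polynomial with frequencies in $(-1,1)$. Let $\mathcal T_L$ be the coefficient of $t$ in the polynomial $T_f(V,\dots,V)$, where $V=(1+tW)\chi_L$. By Lemma \ref{uniform} and polarization,
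\begin{equation}\label{polar}
\tn{\mathcal T_L}\leq C\norm f\,\norm{\chi_L}_\V^{n-1}\norm{W\chi_L}_\V .
\end{equation}

In the Fourier representation, $T_f(V_1,\dots,V_n)$ has kernel
$$
\int f^{[n]}\bigl(\varepsilon(u_0),\dots,\varepsilon(u_n)\bigr)\prod_{i=1}^n\widehat V_i(u_{i-1}-u_i)\,du_1\cdots du_{n-1},
$$
where $f^{[n]}$ is the divided difference of order $n$. Thus $\mathcal T_L$ has a continuous kernel. Put $h=f^{(n-1)}$, $\lambda=\varepsilon(u+\xi e_1)$ and $\mu=\varepsilon(u)$. The function $\widehat{\chi_L}$ concentrates at $0$ as $L\to\infty$. Hence, locally uniformly in $u$,
$$
\frac{\mathcal T_L(u+\xi e_1,u)}{L^d\int_{\R^d}\chi^n}\longrightarrow w_\xi\sum_{i=1}^nf^{[n]}(\underbrace{\lambda,\dots,\lambda}_i,\mu,\dots,\mu)=\frac{w_\xi\,h^{[1]}(\lambda,\mu)}{(n-1)!}.
$$
The last equality is the binomial expansion of $(\partial_\lambda+\partial_\mu)^{n-1}f^{[1]}=h^{[1]}$.

Let $\Omega_\xi$ be disjoint bounded sets such that the sets $\Omega_\xi+\xi e_1$ are also disjoint. Translating each $\Omega_\xi+\xi e_1$ back onto $\Omega_\xi$ defines a partial isometry. Take the trace of its product with $\mathcal T_L$ and use \eqref{polar}. We obtain
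\begin{equation}\label{test}
\Bigl|\sum_\xi w_\xi\int_{\Omega_\xi}h^{[1]}\bigl(\varepsilon(u+\xi e_1),\varepsilon(u)\bigr)\,du\Bigr|\leq C\norm f\,\limsup_{L\to\infty}L^{-d/n}\norm{W\chi_L}_\V .
\end{equation}
Any smooth $h$ on $[-1,1]$ with $h(-1)=0$ is the restriction of some $f^{(n-1)}$, where $f$ is smooth, supported in $J$, and $\norm f\leq C\norm{h'}_{p_d}$. To see this, cut off a primitive of order $n-1$.

Let $d=1$. Take $W=1$ and $\Omega_0=\{\varepsilon\leq1\}$. Then \eqref{test} says that $|\int h'\rho|\leq C\norm{h'}_2$ for all $h'\in C_c^\infty(0,1)$. This is false, since $\rho$ behaves like $\lambda^{-1/2}$ near $0$.

Let $d\geq2$. Take $W=\sum_{k=1}^m2\cos(4^{-k}x_1)$. By Zygmund's inequality for lacunary series \cite[Ch.~V, Theorem 8.20]{Zy}, the mean value of $|W|^n$ over a period is at most $Cm^{n/2}$. Since also $|\nabla W|\leq1$, the upper limit in \eqref{test} is at most $C\sqrt m$.

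Write $u=(u_1,u')$. For $|u'|\leq\frac12$ there is a unique $y(u')\in[\frac12,1]$ with $\varepsilon(y(u'),u')=\frac12$. For $\xi=4^{-k}$, $1\leq k\leq m$, set
$$
\Omega_\xi=\bigl\{u:\ |u'|\leq\tfrac12,\ \ \xi/3\leq y(u')-u_1\leq2\xi/3\bigr\},
$$
and let $\Omega_{-\xi}$ be empty. These sets satisfy both disjointness conditions, and the measure of $\Omega_\xi$ is a constant times $\xi$. On $\Omega_\xi$ we have
$$
0\leq\varepsilon(u)<\tfrac12<\varepsilon(u+\xi e_1)\leq1,\qquad\varepsilon(u+\xi e_1)-\varepsilon(u)\leq3\xi .
$$
Choose $h$ increasing from $0$ to $1$ in so small a neighbourhood of $\frac12$ that $h\circ\varepsilon$ is $0$ on every $\Omega_\xi$ and $1$ on every $\Omega_\xi+\xi e_1$. Then $\norm{h'}_1=1$, and each of the $m$ integrals in \eqref{test} exceeds a fixed positive constant. This gives $m\leq C\sqrt m$ for all $m$, a contradiction.
\end{proof}

\end{document}
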